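\documentclass[12pt,a4paper]{amsart}
\usepackage[top=1.15in, bottom=1.15in, left=1.17in, right=1.17in]{geometry}
\usepackage{amssymb}

\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\RR}{\mathrm{R}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Sing}{SS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Supports for linear degenerations: a short proof]{A short proof of the support theorem for linear degenerations of flag varieties}
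\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We reprove the theorem of Fang and Reineke that Motzkin paths index the supports for linear degenerations of flag varieties. One Fourier transform and some linear algebra replace quantum groups and canonical bases.
\end{abstract}
\maketitle

\section{Introduction}

Under a projective map with smooth source, the direct image of the constant sheaf splits into shifted intersection complexes. The subvarieties carrying these complexes are the supports of the map. They govern how the cohomology of the fibres changes, and have been much studied since the work of B.~C.~Ng\^o \cite{Ngo}.

Linear degenerations of flag varieties \cite{CFFFR} arise when the inclusions $U_i\subset U_{i+1}$ in a flag are replaced by conditions $f_i(U_i)\subset U_{i+1}$, for varying linear maps $f_i$. X.~Fang and M.~Reineke \cite{FR} proved that, over the locus where this family is flat with irreducible fibres, its supports are indexed by Motzkin paths (Theorem \ref{thm:main} below). A combinatorial and homological characterization of these supports was later given in \cite{CEM}.

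The proof in \cite{FR} passes through Lusztig's geometric realization of a quantized enveloping algebra. It expands a monomial in a PBW basis, computes the bar involution on the PBW elements which occur, and inverts the transition matrix to the canonical basis. It then changes the parametrization of the canonical basis by means of the Knight--Zelevinsky formula \cite{KZ}. We are not aware of another proof in the literature.

The proof given here needs none of these tools. Apart from the rank classification of type $A$ quiver representations, it quotes only the Decomposition Theorem and general properties of the Fourier transform. The total space of the family is a vector bundle, and the Fourier transform replaces it by its annihilator. This dual family lives over a variety of complexes, and its fibres are products of Grassmannians (Section \ref{sec:fourier}). A greedy choice of linear maps matches the orbits on the two sides (Section \ref{sec:dual}), and a dimension count produces the supports (Section \ref{sec:supports}).

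Several ideas are borrowed. The plan of comparing two dual pictures is that of \cite{FR}, where a geometric version is suggested as a problem, and the inequality of Lemma \ref{lem:delta} is the degree estimate found there. The use of Fourier transforms to reverse the arrows of a quiver is due to Lusztig \cite{Lus}. Lemma \ref{lem:fourier} is known, see \cite{EM,AKM}; an argument through singular supports is also given in \cite[Appendix D]{MQYZ}. The rank formula of Proposition \ref{prop:ranks} is a special case of \cite{KZ}. We prove all three statements in full. What we add is the direct route through them, with elementary proofs of the rank formula and of the non-vanishing.

Section \ref{subsec:remarks} compares the two proofs, and Section \ref{sec:examples} contains examples.

\section{Statement of the main result}

\subsection{Supports}

We work over $\mathbb{C}$, with sheaves of $\QQ$-vector spaces. Let a connected group $G$ act on a variety $Y$ with finitely many orbits and connected stabilizers. The simple $G$-equivariant perverse sheaves on $Y$ are then the intersection complexes $\IC(\overline{\cO})$ of the orbit closures. The stalks of $\IC(\overline{\cO})$ are $\QQ$ in degree $-\dim\cO$ along $\cO$, and are concentrated in degrees $<-\dim\cO'$ along any other orbit $\cO'\subset\overline{\cO}$.

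Let $p:X\to Y$ be a $G$-equivariant projective map with $X$ smooth. By the Decomposition Theorem \cite{BBD}, $\RR p_*\QQ_X$ is a direct sum of shifts of complexes $\IC(\overline{\cO})$. The summands are unique up to order, and the $\overline{\cO}$ which occur are the \emph{supports} of $p$.

\subsection{The main result}

Let $n\geq 1$, let $V_1,\ldots,V_n$ be copies of $\mathbb{C}^{n+1}$, and put
$$R=\bigoplus_{i=1}^{n-1}\Hom(V_i,V_{i+1}),\qquad G=\prod_{i=1}^n\mathrm{GL}(V_i).$$
The orbits $\cO(\br)$ of $G$ in $R$ are classified by the rank tuples $\br=(r_{ij})_{i\leq j}$, where $r_{ij}(f)=\rank(f_{j-1}\cdots f_i)$ and $r_{ii}=n+1$. Stabilizers are unit groups of endomorphism algebras, hence connected. The family of linear degenerations is the projection $\pi:\cF\to R$ from
$$\cF=\Big\{(U_*,f)\in\prod_{i=1}^n\Gr_i(V_i)\times R\ \Big|\ f_i(U_i)\subset U_{i+1}\text{ for all }i<n\Big\}.$$

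Let $U\subset R$ be the open set where $r_{ij}\geq n+1+i-j$ for all $i\leq j$. Coranks are subadditive under composition, so $U$ is already defined by the conditions $r_{i,i+1}\geq n$. Put $\cF_U=\pi^{-1}(U)$. The map $\cF_U\to U$ is flat with irreducible fibres \cite{CFFFR}, although we will not use this.

Let $\cP$ be the set of integer tuples $\bx=(x_0,\ldots,x_n)$ with $0\leq x_i\leq\min(i,n-i)$; in particular $x_0=x_n=0$. The set of Motzkin paths of length $n$ is
$$\cM_n=\{\bx\in\cP\ :\ |x_i-x_{i-1}|\leq 1\text{ for }i=1,\ldots,n\}.$$
For $\bx\in\cP$, define $\br(\bx)$ by
\begin{equation}\label{eq:r}
\br(\bx)_{ij}=n+1-\max_{i\leq k\leq l\leq m\leq j}(x_{l-1}+x_l-x_{k-1}-x_m).
\end{equation}

\begin{theorem}[Fang--Reineke]\label{thm:main}
The supports of $\pi:\cF_U\to U$ are exactly the closures in $U$ of the orbits $\cO(\br(\bx))$ for $\bx\in\cM_n$. That is, a shift of $\IC(\overline{\cO(\br)})$ is a direct summand of $\RR\pi_*\QQ_{\cF_U}$ if and only if $\br=\br(\bx)$ for a Motzkin path $\bx$.
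\end{theorem}

The proof is completed in Section \ref{subsec:proof}.

\section{Fourier transform and reduction of the theorem}\label{sec:fourier}

\subsection{Dual orbits}

The pairing $\sum_i\tr(g_if_i)$ identifies $R^*$ with $\bigoplus_{i=1}^{n-1}\Hom(V_{i+1},V_i)$. This space also has finitely many orbits, with connected stabilizers. We set $f_0=f_n=g_0=g_n=0$, and say that $f\in R$ and $g\in R^*$ \emph{commute} if
$$f_{i-1}g_{i-1}=g_if_i\qquad\text{for }i=1,\ldots,n.$$
For $\xi\in\mathrm{Lie}(G)$ we have $\langle\xi f,g\rangle=-\langle f,\xi g\rangle=\sum_i\tr\big(\xi_i(f_{i-1}g_{i-1}-g_if_i)\big)$. Hence the variety of commuting pairs in $R\times R^*$ is the union of the conormal bundles of the orbits in $R$, and also the union of those of the orbits in $R^*$. All these bundles are irreducible of dimension $\dim R$, so their closures are the irreducible components of this variety. We obtain Pyasetskii's bijection \cite{Pya} $\cC\mapsto\cC^\vee$ from orbits in $R^*$ to orbits in $R$, defined by
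$$\overline{T^*_{\cC}R^*}=\overline{T^*_{\cC^\vee}R}.$$
Both bundles are $G$-stable, and open and dense in their common closure. Therefore:
\begin{itemize}
\item[(D1)] every $g\in\cC$ commutes with some $f\in\cC^\vee$;
\item[(D2)] if $f$ commutes with some $g\in\cC$, then $f\in\overline{\cC^\vee}$.
\end{itemize}

\subsection{The Fourier transform}

A constructible complex on a vector space is monodromic if its cohomology sheaves are locally constant along the orbits of the homotheties. The elements $(t^i\,\mathrm{id}_{V_i})_i\in G$ act on $R$ and $R^*$ as homotheties, so $G$-equivariant complexes are monodromic.

Let $\Phi$ be the Fourier--Sato transform, shifted by $\dim R$. It is an equivalence of triangulated categories from monodromic complexes on $R^*$ to those on $R$. We use three textbook properties, none of which is specific to quivers; see \cite[Sections 3.7, 5.5, 10.3]{KS} and \cite{Bry}.
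\begin{itemize}
\item[(F1)] $\Phi$ restricts to an equivalence between the categories of $G$-equivariant perverse sheaves.
\item[(F2)] Let $X$ be a smooth projective variety and $\cE\subset X\times R$ a vector subbundle, with annihilator $\cE^\perp\subset X\times R^*$. For the projections $p:\cE\to R$ and $q:\cE^\perp\to R^*$, we have $\Phi(\RR q_*\QQ[\dim\cE^\perp])\simeq\RR p_*\QQ[\dim\cE]$.
\item[(F3)] $\Phi$ preserves singular supports: $\Sing(\Phi A)=\Sing(A)$ in $R\times R^*$.
\end{itemize}
The natural identification $T^*R^*\simeq T^*R$ in (F3) involves a sign, which is immaterial because singular supports are $\mathbb{C}^*$-conic. Recall also that $\Sing(\IC(\overline{\cO}))$ is closed and lies over $\overline{\cO}$. It contains the conormal bundle of $\cO$, since near a point of $\cO$ this complex is a shift of the constant sheaf on $\cO$.

\begin{lemma}\label{lem:fourier}
For each orbit $\cC\subset R^*$, we have $\Phi(\IC(\overline{\cC}))\simeq\IC(\overline{\cC^\vee})$.
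\end{lemma}

\begin{proof}
By (F1), there is a permutation $\sigma$ of the orbits in $R^*$ with $\Phi(\IC(\overline{\cC}))\simeq\IC(\overline{\sigma(\cC)^\vee})$. By (F3),
$$T^*_{\sigma(\cC)}R^*\subset\overline{T^*_{\sigma(\cC)^\vee}R}\subset\Sing\big(\Phi(\IC(\overline{\cC}))\big)=\Sing(\IC(\overline{\cC}))\subset R\times\overline{\cC}.$$
Thus $\sigma(\cC)\subset\overline{\cC}$ for all $\cC$. A permutation of a finite poset which sends every element weakly downwards is the identity.
\end{proof}

\subsection{The dual family}

The variety $\cF$ is a subbundle of the trivial bundle with fibre $R$ over $\prod_i\Gr_i(V_i)$. Its fibre at $U_*$ is the kernel of $R\to\bigoplus_i\Hom(U_i,V_{i+1}/U_{i+1})$. Its annihilator $\cF^\perp$ therefore has fibre
\begin{equation}\label{eq:perp}
\bigoplus_{i=1}^{n-1}\Hom(V_{i+1}/U_{i+1},U_i)\subset R^*.
\end{equation}
Let $\rho:\cF^\perp\to R^*$ be the projection. For $g\in R^*$ and $1\leq i\leq n$, put
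$$B_i=\im g_i\subset V_i,\qquad Z_i=\ker g_{i-1}\subset V_i,$$
so that $B_n=0$ and $Z_1=V_1$. Then
\begin{equation}\label{eq:fibre}
\rho^{-1}(g)=\{U_*\ :\ B_i\subset U_i\subset Z_i\text{ for all }i\}.
\end{equation}
This is non-empty exactly when $g$ is a complex whose ranks $x_i=\rank g_i$ satisfy $x_i\leq i\leq n+1-x_{i-1}$ for all $i$, that is, $\bx\in\cP$. For $\bx\in\cP$, the complexes with ranks $\bx$ form a single orbit $\cC(\bx)$. Applying (F2) and Lemma \ref{lem:fourier} to the decomposition of $\RR\rho_*\QQ$, we obtain:

\begin{proposition}\label{prop:reduction}
Every support of $\rho$ has the form $\overline{\cC(\bx)}$ with $\bx\in\cP$. The supports of $\pi:\cF\to R$ are the $\overline{\cC(\bx)^\vee}$ for which $\overline{\cC(\bx)}$ is a support of $\rho$.\qed
\end{proposition}

\section{Duality for complexes}\label{sec:dual}

Fix $\bx\in\cP$ and $g\in\cC(\bx)$. The flag $B_i\subset Z_i\subset V_i$ has
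$$\dim V_i/Z_i=x_{i-1},\qquad \dim Z_i/B_i=h_i:=n+1-x_{i-1}-x_i,\qquad\dim B_i=x_i.$$
Let $S\subset R$ be the linear subspace of all $f$ with $f_i(B_i)\subset B_{i+1}$ and $f_i(Z_i)\subset Z_{i+1}$ for all $i<n$.

\begin{lemma}\label{lem:S}
The space $S$ meets $\cC(\bx)^\vee$ and is contained in its closure.
\end{lemma}

\begin{proof}
Any $f$ commuting with $g$ preserves its images and kernels, and so lies in $S$. The first claim thus follows from (D1).

Each $f\in S$ induces two quiver representations
$$V_2/Z_2\to\cdots\to V_n/Z_n\qquad\text{and}\qquad B_1\to\cdots\to B_{n-1},$$
both of dimension vector $(x_1,\ldots,x_{n-1})$. Each of them depends linearly on $f$ and can be prescribed arbitrarily. The space of such representations has finitely many orbits, hence an open one. So the two are isomorphic for generic $f\in S$.

An isomorphism gives maps $g_i':V_{i+1}\to V_{i+1}/Z_{i+1}\simeq B_i\subset V_i$, which form a complex $g'\in\cC(\bx)$. We have $f_{i-1}g'_{i-1}=g'_if_i$ by construction for $1<i<n$, and also for $i=1$ and $i=n$ because $Z_1=V_1$ and $B_n=0$. By (D2), the generic element of $S$ lies in $\overline{\cC(\bx)^\vee}$, and hence all of $S$ does.
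\end{proof}

\begin{proposition}\label{prop:ranks}
We have $\cC(\bx)^\vee=\cO(\br(\bx))$. This orbit lies in $U$ if and only if $\bx\in\cM_n$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:S} and semicontinuity, the value of $r_{ij}$ on $\cC(\bx)^\vee$ is its maximum on $S$. Fix $i$. For $f\in S$ and $t\geq i$, let $W_t=f_{t-1}\cdots f_i(V_i)$, and let $a_t\leq b_t\leq c_t$ be the dimensions of the images of $W_t$ in $V_t/Z_t$, $V_t/B_t$ and $V_t$. Then $a_i=x_{i-1}$, $b_i=a_i+h_i$, $c_i=b_i+x_i$, and for $t>i$,
\begin{equation}\label{eq:greedy}
a_t\leq\min(a_{t-1},x_{t-1}),\quad b_t\leq\min(b_{t-1},a_t+h_t),\quad c_t\leq\min(c_{t-1},b_t+x_t).
\end{equation}

We can choose $f_i,f_{i+1},\ldots$ in turn so that all these are equalities. Indeed, given $W_{t-1}$, let $a\leq b\leq c$ be the values which equality in \eqref{eq:greedy} prescribes for $a_t,b_t,c_t$. Take a basis $e_1,e_2,\ldots$ of $W_{t-1}$ with $e_s\in Z_{t-1}$ for $s>a_{t-1}$ and $e_s\in B_{t-1}$ for $s>b_{t-1}$. Send
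\begin{itemize}
\item $e_1,\ldots,e_a$ to vectors of $V_t$ independent modulo $Z_t$,
\item $e_{a+1},\ldots,e_b$ to vectors of $Z_t$ independent modulo $B_t$,
\item $e_{b+1},\ldots,e_c$ to independent vectors of $B_t$, and the remaining $e_s$ to $0$.
\end{itemize}
There is room for this, since $a\leq x_{t-1}$, $b-a\leq h_t$ and $c-b\leq x_t$. The map respects the flags, since $a\leq a_{t-1}$ and $b\leq b_{t-1}$. Complete the $e_s$ to a basis of $V_{t-1}$ adapted to its flag, and send the new vectors to $0$. This defines the required $f_{t-1}$.

Iterating \eqref{eq:greedy} gives
$$a_l\leq\min_{i\leq k\leq l}x_{k-1},\qquad b_m\leq\min_{i\leq l\leq m}(a_l+h_l),\qquad c_j\leq\min_{i\leq m\leq j}(b_m+x_m),$$
with equality throughout for the $f$ just constructed. As $c_j=r_{ij}(f)$, we find
$$\max_S r_{ij}=\min_{i\leq k\leq l\leq m\leq j}(x_{k-1}+h_l+x_m)=\br(\bx)_{ij}.$$

Finally, \eqref{eq:r} gives $\br(\bx)_{i,i+1}=n+1-\max(0,\,x_i-x_{i-1},\,x_i-x_{i+1})$. So the orbit lies in $U$ if and only if $x_i-x_{i\pm1}\leq 1$ for $0<i<n$. Since $x_0=x_n=0$, this is the Motzkin condition.
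\end{proof}

\section{Supports of the dual family}\label{sec:supports}

\subsection{A dimension count}

By \eqref{eq:fibre}, the fibre of $\rho$ over $g\in\cC(\bx)$ is $\prod_i\Gr_{i-x_i}(Z_i/B_i)$, of dimension
$$d(\bx)=\sum_{i=1}^n(i-x_i)(n+1-i-x_{i-1}).$$
By \eqref{eq:perp}, the preimage $\rho^{-1}(\cC(\bx))$ is defined in $\cF^\perp$ by asking that a matrix of size $i\times(n-i)$ have rank $x_i$, for each $i$. Its codimension is therefore $\sum_{i=1}^n(i-x_i)(n-i-x_i)$, where the last term is zero. Subtracting this codimension from $d(\bx)$ gives
\begin{equation}\label{eq:delta}
\delta(\bx):=2d(\bx)+\dim\cC(\bx)-\dim\cF^\perp=\sum_{i=1}^n(i-x_i)(1+x_i-x_{i-1}).
\end{equation}

\begin{lemma}\label{lem:delta}
If $\bx\in\cM_n$, $\by\in\cP$ and $\by\geq\bx$ componentwise, then $\delta(\by)\leq\delta(\bx)$.
\end{lemma}

\begin{proof}
Put $u_i=y_i-x_i\geq0$, so that $u_0=u_n=0$. Expanding \eqref{eq:delta} and summing by parts,
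$$\delta(\bx)-\delta(\by)=\sum_{i=1}^{n-1}u_i\big((1+x_i-x_{i-1})+(1+x_i-x_{i+1})\big)+\frac12\sum_{i=1}^n(u_i-u_{i-1})^2.$$
Every term is non-negative, because $\bx$ is a Motzkin path.
\end{proof}

\subsection{Non-vanishing}

\begin{proposition}\label{prop:nonvanishing}
For $\bx\in\cM_n$, the closure $\overline{\cC(\bx)}$ is a support of $\rho$.
\end{proposition}

\begin{proof}
Let $L=\RR\rho_*\QQ[\dim\cF^\perp]$. Its stalks are the shifted cohomologies of the fibres. So for every $\by\in\cP$, the highest non-zero degree of its stalk along $\cC(\by)$ is
$$2d(\by)-\dim\cF^\perp=\delta(\by)-\dim\cC(\by).$$
In particular, any summand $\IC(\overline{\cC(\by)})[-s]$ of $L$ has $s\leq\delta(\by)$.

Choose such a summand whose stalk along $\cC(\bx)$ is non-zero in the top degree $\delta(\bx)-\dim\cC(\bx)$. Then $\cC(\bx)\subset\overline{\cC(\by)}$, and so $\by\geq\bx$. If $\by\neq\bx$, this stalk is concentrated in degrees $<s-\dim\cC(\bx)$. Then $\delta(\bx)<s\leq\delta(\by)$, contrary to Lemma \ref{lem:delta}. Hence $\by=\bx$.
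\end{proof}

\section{Proof and discussion of the main result}

\subsection{Proof of the main result}\label{subsec:proof}

The complex $\RR\pi_*\QQ_{\cF_U}$ is the restriction of $\RR\pi_*\QQ_{\cF}$ to the $G$-stable open set $U$. Restriction sends $\IC(\overline{\cO})$ to the intersection complex of $\overline{\cO}\cap U$ if $\cO\subset U$, and to zero otherwise.

By Propositions \ref{prop:reduction} and \ref{prop:ranks}, the supports over $U$ are therefore the closures of the $\cO(\br(\bx))$ for those $\bx\in\cM_n$ such that $\overline{\cC(\bx)}$ is a support of $\rho$. By Proposition \ref{prop:nonvanishing}, every $\bx\in\cM_n$ has this property. This proves Theorem \ref{thm:main}.\qed

\subsection{Remarks}\label{subsec:remarks}

\begin{itemize}
\item Since $\cC\mapsto\cC^\vee$ is a bijection, distinct paths give distinct supports. The number of supports is thus the $n$-th Motzkin number.

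\item The PBW coefficients $\lambda_\bx$ computed in \cite{FR} are, up to normalization, the Poincar\'e polynomials of the products of Grassmannians \eqref{eq:fibre}, and $\delta(\bx)$ is the degree of $\lambda_\bx$. Only the dimensions of these fibres matter here. The computation of the bar involution and the inversion of the transition matrix are replaced by the stalk condition in the definition of an intersection complex.

\item The proof of Proposition \ref{prop:nonvanishing} also shows that, for $\bx\in\cM_n$, the largest $s$ for which $\IC(\overline{\cO(\br(\bx))})[-s]$ occurs in $\RR\pi_*\QQ[\dim\cF]$ is $\delta(\bx)$. This summand occurs once, since the fibres of $\rho$ are irreducible. We do not determine the multiplicities of the other shifts.
\end{itemize}

\section{Small rank examples}\label{sec:examples}

The following agree with the canonical basis expansions listed in \cite{FR}. We omit $x_0$ and $x_n$ from the notation.

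\subsection{The case $n=2$}

The map $\rho$ resolves the cone of $3\times3$ matrices of rank at most one, with fibre $\mathbb{P}^2\times\mathbb{P}^2$ over the vertex. Its supports are the vertex and the cone, with $\delta=3$ and $\delta=0$. A generic $f$ with $fg=gf=0$ has rank $3$ if $g=0$, and rank $2$ if $g$ has rank one. So the supports of $\pi$ are $R$ and the hypersurface $\det f=0$.

\subsection{The case $n=3$}

Here $\cP=\cM_3$, and we find:
$$\begin{array}{c|cccc}
\bx&(0,0)&(1,0)&(0,1)&(1,1)\\\hline
(r_{12},r_{13},r_{23})&(4,4,4)&(3,3,4)&(4,3,3)&(3,2,3)\\
\delta(\bx)&6&3&3&1
\end{array}$$
The fifth orbit in $U$, with ranks $(3,3,3)$, is not dual to any $\cC(\bx)$, so its closure is not a support.

\subsection{The case $n=4$}

The set $\cP$ has twelve elements. The three tuples $(1,2,0)$, $(0,2,1)$ and $(0,2,0)$ give $r_{23}=3$, so their dual orbits lie outside $U$. The other nine are the Motzkin paths, and they give the nine supports.

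\begin{thebibliography}{MQYZ}

\bibitem[AKM]{AKM} P. N. Achar, M. C. Kulkarni, J. P. Matherne, \emph{Combinatorics of Fourier transforms for type A quiver representations}, arXiv:1807.10217.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Bry]{Bry} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986), 3--134.

\bibitem[CEM]{CEM} G. Cerulli Irelli, F. Esposito, M. Marietti, \emph{Motzkin combinatorics in linear degenerations of the flag variety}, arXiv:2112.02539.

\bibitem[CFFFR]{CFFFR} G. Cerulli Irelli, X. Fang, E. Feigin, G. Fourier, M. Reineke, \emph{Linear degenerations of flag varieties}, Math. Z. 287 (2017), 615--654.

\bibitem[EM]{EM} S. Evens, I. Mirkovi\'c, \emph{Fourier transform and the Iwahori--Matsumoto involution}, Duke Math. J. 86 (1997), 435--464.

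\bibitem[FR]{FR} X. Fang, M. Reineke, \emph{Supports for linear degenerations of flag varieties}, Doc. Math. 26 (2021), 1981--2003. Our comparisons refer to arXiv:1805.09797.

\bibitem[KS]{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[KZ]{KZ} H. Knight, A. Zelevinsky, \emph{Representations of quivers of type A and the multisegment duality}, Adv. Math. 117 (1996), 273--293.

\bibitem[Lus]{Lus} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991), 365--421.

\bibitem[MQYZ]{MQYZ} J.-J. Ma, C. Qiu, Z. Yun, J. Zou, \emph{Theta correspondence and Springer correspondence}, arXiv:2512.13020.

\bibitem[Ngo]{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. Inst. Hautes \'Etudes Sci. 111 (2010), 1--169.

\bibitem[Pya]{Pya} V. S. Pyasetskii, \emph{Linear Lie groups acting with finitely many orbits}, Funct. Anal. Appl. 9 (1975), 351--353.

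\end{thebibliography}

\end{document}
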